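\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Wulff inequality by double counting]{The Wulff inequality for minimal submanifolds by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wulff inequality of Du, Yi and Zhao for $n$-dimensional minimal submanifolds of $\R^{n+m}$. We obtain their constant for all centrally symmetric weights, as well as their sharp inequality and its equality case for ellipsoids and long convex bodies when $m=1,2$. The proof measures in two ways the set where the gradient of a test function is small. It uses no transport map or area formula, and it applies directly to singular measures.
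\end{abstract}
\maketitle

\section{Introduction}
Among domains in $\R^n$ of a given volume, balls have the least boundary area. An old conjecture asserts that the corresponding inequality
\begin{equation}\label{isop}
    |\partial\Sigma|\geq n|B^n|^{\frac1n}|\Sigma|^{\frac{n-1}{n}},
\end{equation}
where $B^n$ is the unit ball, holds for every compact $n$-dimensional minimal submanifold $\Sigma\subset\R^{n+m}$. Carleman \cite{Car} settled the case of minimal disks and Almgren \cite{Alm} that of area minimizers. Brendle \cite{Bre} proved \eqref{isop} for $m\leq2$, building on Cabr\'e's use of the ABP method \cite{Cab}. Brendle and Eichmair \cite{BE} gave a second proof by optimal transport, which Tsiamis \cite{Tsi} and Santilli \cite{San} have extended to varifolds.

The anisotropic problem weights the boundary according to its direction. Throughout, $\Sigma\subset\R^{n+m}$ is a compact smooth $n$-dimensional minimal submanifold with smooth boundary and outward unit conormal $\nu$. An \emph{$n$-plane} is an $n$-dimensional linear subspace $V\subset\R^{n+m}$, and $\pi_V$ is the orthogonal projection onto it.

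\begin{definition}
Let $\W\subset\R^{n+m}$ be a convex body, that is, a compact convex set with interior points, and let $\Phi(v)=\max_{\xi\in\W}\langle\xi,v\rangle$ be its support function. We set
\[
    P_\Phi(\Sigma)=\int_{\partial\Sigma}\Phi(\nu),
\]
and we write $W^*$ for any projection $\pi_V\W$ of least volume among all $n$-planes $V$.
\end{definition}

For $m=0$, Wulff's theorem \cite{Wul,Tay} says that $\W$ minimizes $P_\Phi$ among sets of the same volume. Du, Yi and Zhao \cite{DYZ} asked whether $W^*$ plays this role among minimal submanifolds, and they proved three theorems in this direction. Han and Xu \cite{HX} have since obtained the sharp inequality for ellipsoids, and hence \eqref{isop}, for $m\leq4$. The purpose of this paper is to give a simpler proof of all three theorems of \cite{DYZ}; we do not reprove the cases $m=3,4$ of \cite{HX}. We state the first theorem for measures.

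\begin{definition}
A Borel measure $\mu$ on $\R^{n+m}$ is \emph{admissible} if $\mu(\pi_V^{-1}(U))\leq|U|$ for every $n$-plane $V$ and every Borel set $U\subset V$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{DYZ}}]\label{thm:measure}
For every convex body $\W$ and every admissible measure $\mu$,
\begin{equation}\label{eq:measure}
    P_\Phi(\Sigma)\geq n\,\mu(\W)^{\frac1n}|\Sigma|^{\frac{n-1}{n}}.
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{DYZ} is the case $d\mu=f\,d\xi$, where $f\geq0$ is supported in $\W$ and has integral at most $1$ over every $m$-dimensional affine subspace. Such measures are admissible by Fubini's theorem.
\end{remark}

The sharp inequality concerns the following class of bodies.

\begin{definition}[{\cite[Definition 1.7]{DYZ}}]\label{def:long}
The class $\mathcal L_{n,m}$ of \emph{long convex bodies} is the smallest class that contains the ellipsoids centered at the origin and is closed under two operations. Given $\W_1\in\mathcal L_{n,m}$ and an $n$-plane $V$ with $|\pi_V\W_1|=|W_1^*|$, one may pass to any centrally symmetric convex body $\W_2$ such that either
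\begin{itemize}
    \item (gluing) $\W_2\supset\W_1$ and $\pi_V\W_2=\pi_V\W_1$, or
    \item (cutting) $\W_2=\W_1\cap\pi_V^{-1}(\pi_V\W_2)$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.9]{DYZ}}]\label{thm:sharp}
If $m\in\{1,2\}$ and $\W\in\mathcal L_{n,m}$, then
\begin{equation}\label{eq:sharp}
    \frac{P_\Phi(\Sigma)}{|\Sigma|^{\frac{n-1}{n}}}\geq\frac{P_\Phi(W^*)}{|W^*|^{\frac{n-1}{n}}},
\end{equation}
with equality exactly when $\Sigma$ is homothetic to some $W^*$.
\end{theorem}

For general weights and codimensions, put
\[
    k=\max\{m,2\},\qquad
    \gamma=\frac{|S^{n+k-1}|}{|S^{k-1}||B^n|}=\frac{(n+k)|B^{n+k}|}{k|B^k||B^n|}.
\]
Note that $\gamma=1$ for $m=1,2$.

\begin{theorem}[{\cite[Theorem 1.11]{DYZ}}]\label{thm:general}
For every centrally symmetric convex body $\W$,
\begin{equation}\label{eq:general}
    \frac{P_\Phi(\Sigma)}{|\Sigma|^{\frac{n-1}{n}}}\geq c_{n,m}\frac{P_\Phi(W^*)}{|W^*|^{\frac{n-1}{n}}},
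    \qquad c_{n,m}=\frac{\gamma^{1/n}}{\sqrt{n+m}}.
\end{equation}
\end{theorem}

As in \cite{Cab,CRS,Bre,DYZ}, we solve a Neumann problem for a function $u$ and apply the arithmetic-geometric mean inequality at a minimum of $w_\xi=u-\langle\xi,x\rangle$. The proofs in \cite{Bre,DYZ,HX} then map the normal bundle to $\R^{n+m}$, compute the Jacobian and apply the area formula. We instead apply Fubini's theorem to the set
\[
    \{(x,\xi)\in\Sigma\times\W:|\nabla w_\xi(x)|<\eps\}.
\]
For fixed $\xi$, its slice has volume at least $(1-o(1))|B^n|\eps^n$, by Taylor expansion at the minimum. For fixed $x$, its slice lies in a cylinder of radius $\eps$, and so has $\mu$-measure at most $|B^n|\eps^n$. Comparing the two bounds gives Theorem \ref{thm:measure}.

Since $\mu$ need not have a density, the other two theorems follow from one choice of $\mu$, a linear image of the area measure of a sphere. This replaces the chord integrals, the sections of ellipsoidal shells, the limit over thin shells and the two separate rigidity arguments of \cite{DYZ}. John's theorem and the equality case of Wulff's theorem are not needed either. Beyond calculus and measure theory, we use only the standard theory of the linear Neumann problem.

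\begin{remark}
Detecting the zeros of a map through the set where it is small is the device of Kac \cite{Kac} that underlies the Kac--Rice formula. Measures with bounded projections are a classical tool for coverings by planks and cylinders; see Bezdek and Litvak \cite{BL}. Our spherical measure is the limit of the shells of \cite{Bre,DYZ} when $m\geq2$, and it has the density used in \cite{DYZ} when $m=1$. Lemma \ref{lem:long} is a shorter form of \cite[Lemma 4.3]{DYZ}, and varying $\xi$ along a normal circle in the equality case goes back to \cite{Bre}.
\end{remark}

Section 2 constructs the spherical measure. Sections 3, 4 and 5 contain the proofs of Theorems \ref{thm:measure}, \ref{thm:sharp} and \ref{thm:general}, in that order.

\section{Basic Convex Geometry}
Linear functions are harmonic on $\Sigma$, so each component has nonempty boundary and $\int_{\partial\Sigma}\nu=0$. Hence $P_\Phi(\Sigma)$ does not change when $\W$ is translated, and in particular it is positive. Next, $\Phi|_V$ is the support function of $\pi_V\W$, so $\Phi(\nu)=\langle x,\nu\rangle$ almost everywhere on $\partial W^*$. The divergence theorem gives $P_\Phi(W^*)=n|W^*|$, that is,
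\begin{equation}\label{eq:ratio}
    \frac{P_\Phi(W^*)}{|W^*|^{\frac{n-1}{n}}}=n|W^*|^{\frac1n}.
\end{equation}

Let $E\subset\R^{n+m}$ be an ellipsoid centered at the origin, with least projection $E^*$. Fix a linear map $L:\R^{n+k}\to\R^{n+m}$ taking the closed unit ball onto $E$. Let $\mu_E$ be the image under $L$ of the uniform measure on $S^{n+k-1}$, normalized by
\[
    \mu_E(E)=\gamma|E^*|.
\]
Given an $n$-plane $V$ and an interior point $b$ of $\pi_VE$, the set
\[
    S_b=\{z\in S^{n+k-1}:\pi_VLz=b\}
\]
is a round $(k-1)$-sphere of positive radius, which depends continuously on $b$. Its affine hull is $\{z:\pi_VLz=b\}$. Since $L$ is onto, the affine hull of $L(S_b)$ is $b+V^\perp$.

\begin{lemma}\label{lem:arch}
Let $F\geq0$ be a Borel function on $\R^{n+m}$, and let $\overline F(b)$ be the mean of $F\circ L$ over $S_b$. Then
\[
    \int F\,d\mu_E\leq\int_{\pi_VE}\overline F(b)\,db.
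\]
In particular, $\mu_E$ is admissible.
\end{lemma}

\begin{proof}
This is Archimedes' computation. Choose orthonormal coordinates on $\R^{n+k}$ in which $\ker(\pi_VL)=\{0\}\times\R^k$. Parametrize the sphere, up to a null set, by $z=(a,re)$ with $a\in B^n$, $e\in S^{k-1}$ and $r=\sqrt{1-|a|^2}$. The metric is $|da|^2+dr^2+r^2|de|^2$, so the area element is $r^{-1}r^{k-1}\,da\,de\leq da\,de$. The linear map $a\mapsto b=\pi_VL(a,0)$ takes $B^n$ onto the interior of $\pi_VE$. Therefore
\[
    \int F\,d\mu_E\leq\frac{|E^*|}{|B^n|}\int_{B^n}\overline F(b)\,da=\frac{|E^*|}{|\pi_VE|}\int_{\pi_VE}\overline F(b)\,db,
\]
and $|E^*|\leq|\pi_VE|$. For admissibility, take $F=1_U\circ\pi_V$.
\end{proof}

\begin{lemma}\label{lem:long}
If $m\in\{1,2\}$ and $\W\in\mathcal L_{n,m}$, then $\mu_E(\W)=|W^*|$ for some ellipsoid $E$.
\end{lemma}

\begin{proof}
By admissibility, $\mu_E(\W)\leq|W^*|$ for every convex body $\W$. Equality holds for $\W=E$ because $\gamma=1$. Suppose that it holds for $\W_1$, and let $V$ and $\W_2$ be as in Definition \ref{def:long}. For either operation, $\pi_V\W_2\subset\pi_V\W_1$, and $\W_1\setminus\W_2$ projects into $\pi_V\W_1\setminus\pi_V\W_2$. Since $\mu_E(\W_1)=|\pi_V\W_1|$, we get
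\[
    \mu_E(\W_2)\geq\mu_E(\W_1)-|\pi_V\W_1\setminus\pi_V\W_2|=|\pi_V\W_2|\geq|W_2^*|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:measure}}
We may assume that $\Sigma$ is connected, because
\begin{equation}\label{eq:subadd}
    s^{\frac{n-1}{n}}+t^{\frac{n-1}{n}}>(s+t)^{\frac{n-1}{n}}\qquad\text{for }s,t>0.
\end{equation}
Dilate $\Sigma$ so that $P_\Phi(\Sigma)=n|\Sigma|$. Then \eqref{eq:measure} reads $\mu(\W)\leq|\Sigma|$.

We write $g$, $\nabla$, $D^2$ and $\Delta$ for the metric, gradient, Hessian and Laplacian of $\Sigma$. Our normalization is the compatibility condition for the Neumann problem
\[
    \Delta u=n\ \text{ in }\Sigma,\qquad\partial_\nu u=\Phi(\nu)\ \text{ on }\partial\Sigma.
\]
As $\Phi(\nu)$ is Lipschitz, there is a solution that lies in $W^{2,q}(\Sigma)$ for all $q<\infty$ (see \cite{ADN} or \cite[Chapter 2]{Gri}). Thus $u\in C^{1,\alpha}(\Sigma)$ for all $\alpha<1$, and $u$ is smooth in the interior.

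For $\xi\in\R^{n+m}$, let $w_\xi(x)=u(x)-\langle\xi,x\rangle$. Minimality gives $\Delta w_\xi=n$. Since $\nabla w_\xi(x)=\nabla u(x)-\pi_{T_x\Sigma}\,\xi$, the set
\[
    C_\eps(x)=\{\xi\in\R^{n+m}:|\nabla w_\xi(x)|<\eps\}
\]
is the cylinder over a ball of radius $\eps$ in $T_x\Sigma$. By admissibility,
\begin{equation}\label{eq:cyl}
    \mu(C_\eps(x))\leq|B^n|\eps^n\qquad\text{for all }x\in\Sigma.
\end{equation}
Limits in $\eps$ will be taken along the sequence $\eps=1/j$.

\begin{lemma}\label{lem:interior}
For every $\xi\in\W$, the gradient of $w_\xi$ vanishes at each minimum point of $w_\xi$. For $\mu$-almost every $\xi\in\W$, these points lie in the interior of $\Sigma$.
\end{lemma}

\begin{proof}
At a minimum point on $\partial\Sigma$, the derivatives along $\partial\Sigma$ vanish and $\partial_\nu w_\xi\leq0$. But $\partial_\nu w_\xi=\Phi(\nu)-\langle\xi,\nu\rangle\geq0$, which proves the first claim.

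Fix $\alpha\in(1-\frac1n,1)$, and cover $\partial\Sigma$ by $O(\rho^{1-n})$ balls of radius $\rho$ centered at points $x_i\in\partial\Sigma$. The fields $\nabla w_\xi$ with $\xi\in\W$ are uniformly $\alpha$-H\"older. So if $\nabla w_\xi$ has a zero on $\partial\Sigma$, then $\xi\in\bigcup_iC_{K\rho^\alpha}(x_i)$ for a fixed constant $K$. By \eqref{eq:cyl}, this union has measure $O(\rho^{1-n+n\alpha})$, which tends to zero with $\rho$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $p$ be an interior minimum point of $w_\xi$, and let $U\subset\Sigma$ be an open neighborhood of $p$. Then
\[
    \liminf_{\eps\to0}\frac{|\{x\in U:|\nabla w_\xi(x)|<\eps\}|}{|B^n|\eps^n}\geq1,
\]
and the inequality is strict unless $D^2w_\xi(p)=g$.
\end{lemma}

\begin{proof}
Put $Q=D^2w_\xi(p)$ and $x=\exp_p(\eps v)$. For fixed $v\in T_p\Sigma$ we have $|\nabla w_\xi(x)|/\eps\to|Qv|$, and the volume element is $(1+o(1))\eps^n\,dv$. By Fatou's lemma, the lower limit is at least
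\[
    \frac{|\{v:|Qv|<1\}|}{|B^n|}=\frac1{\det Q},
\]
which is $+\infty$ if $Q$ is singular. Since $Q\geq0$ and $\tr Q=n$, the arithmetic-geometric mean inequality gives $\det Q\leq1$, with equality only for $Q=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By the two lemmas, Fatou's lemma, Fubini's theorem and \eqref{eq:cyl},
\begin{equation}\label{eq:count}
\begin{split}
    \mu(\W)&\leq\int_\W\liminf_{\eps\to0}\frac{|\{x\in\Sigma:|\nabla w_\xi(x)|<\eps\}|}{|B^n|\eps^n}\,d\mu(\xi)\\
    &\leq\liminf_{\eps\to0}\int_\Sigma\frac{\mu(C_\eps(x))}{|B^n|\eps^n}\,dx\leq|\Sigma|.
\end{split}
\end{equation}
This is the required inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
The inequality is now immediate. For the equality case we repeat \eqref{eq:count} with a weight.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\mu=\mu_E$ from Lemma \ref{lem:long}. Theorem \ref{thm:measure} and \eqref{eq:ratio} give \eqref{eq:sharp}. By scale invariance, equality holds for homothetic copies of $W^*$.

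Conversely, suppose that equality holds. Then $\Sigma$ is connected by \eqref{eq:subadd}, and with the normalization of Section 3 we have $|\Sigma|=|W^*|=\mu(\W)$. So equality holds throughout \eqref{eq:count}. By Lemmas \ref{lem:interior} and \ref{lem:taylor}, for $\mu$-almost every $\xi\in\W$ the function $w_\xi$ has an interior minimum point $p$ with $D^2w_\xi(p)=g$. For interior points $x$, define
\[
    F_x(\xi)=e^{-|D^2w_\xi(x)-g|},\qquad I_\eps(x)=\frac1{|B^n|\eps^n}\int_{C_\eps(x)}F_x\,d\mu\leq1.
\]
Since $F_x(\xi)\to1$ as $x\to p$, and $U$ in Lemma \ref{lem:taylor} may be arbitrarily small, the first inequality in \eqref{eq:count} still holds when volume on $\Sigma$ is weighted by $F_x(\xi)$. The same count then gives $|\Sigma|\leq\liminf_{\eps\to0}\int_\Sigma I_\eps$. By Fatou's lemma applied to $1-I_\eps$,
\[
    \limsup_{\eps\to0}I_\eps(x)=1\qquad\text{for almost every }x\in\Sigma.
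\]

Fix such an $x$, and put $V=T_x\Sigma$ and $b_0=\nabla u(x)$. Lemma \ref{lem:arch} gives
\[
    I_\eps(x)\leq\frac1{|B^n|\eps^n}\int_{\{b\in\pi_VE\,:\,|b-b_0|<\eps\}}\overline{F_x}(b)\,db.
\]
The point $b_0$ is interior to the convex set $\pi_VE$, as otherwise $I_\eps(x)\leq\frac12$ for all $\eps$. So $\overline{F_x}$ is continuous at $b_0$, and $\overline{F_x}(b_0)=1$. Since $F_x\leq1$ is continuous, it equals $1$ on $L(S_{b_0})$. In terms of the second fundamental form $\II$, this says that
\[
    D^2u(x)-\langle\II(x),\xi\rangle=g
\]
for all $\xi\in L(S_{b_0})$. The equation is affine in $\xi$, so it holds on the affine hull $b_0+V^\perp$. Hence $\II(x)=0$ and $D^2u(x)=g$.

By continuity, these identities hold at all interior points. Thus $V=T_x\Sigma$ is constant, and $\nabla u(x)=x-x_0$ for some $x_0\in\R^{n+m}$. By Lemma \ref{lem:interior}, each $\xi\in\W$ satisfies $\pi_V\xi=\nabla u(x)$ for some $x\in\Sigma$, so $x_0+\pi_V\W\subset\Sigma$. As $|\Sigma|=|W^*|\leq|\pi_V\W|$, all three volumes are equal. The set $\Sigma\setminus(x_0+\pi_V\W)$ is then open in $\Sigma$ and null, hence empty. So $\Sigma$ is a translate of a projection of least volume.
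\end{proof}

\section{Proof of Theorem \ref{thm:general}}
We compare $\W$ with an explicit ellipsoid built from the conormals of $\Sigma$. It is modeled on the ellipsoid of Lutwak, Yang and Zhang \cite{LYZ}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Translate $\W$ so that $\W=-\W$, and consider the positive semidefinite matrix
\[
    A=\frac1{P_\Phi(\Sigma)}\int_{\partial\Sigma}\frac{\nu\otimes\nu}{\Phi(\nu)}.
\]
For $\xi\in\W$ we have $|\langle\xi,\nu\rangle|\leq\Phi(\nu)$, so $\langle A\xi,\xi\rangle\leq1$. Given $t\in(0,1)$, put $M=tA+\delta I$, with $\delta>0$ so small that the ellipsoid $E=\{\xi:\langle M\xi,\xi\rangle\leq1\}$ contains $\W$. Its support function is $\Psi(v)=\langle M^{-1}v,v\rangle^{1/2}$. By the Cauchy--Schwarz inequality,
\[
    P_\Psi(\Sigma)^2\leq P_\Phi(\Sigma)\int_{\partial\Sigma}\frac{\Psi(\nu)^2}{\Phi(\nu)}=P_\Phi(\Sigma)^2\tr(M^{-1}A)\leq\frac{n+m}{t}P_\Phi(\Sigma)^2.
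\]
On the other hand, $\mu_E(E)=\gamma|E^*|\geq\gamma|W^*|$, so Theorem \ref{thm:measure} applied to $E$ and $\mu_E$ gives
\[
    P_\Psi(\Sigma)\geq n(\gamma|W^*|)^{\frac1n}|\Sigma|^{\frac{n-1}{n}}.
\]
Letting $t\to1$ and using \eqref{eq:ratio}, we obtain \eqref{eq:general}.
\end{proof}

\begin{remark}
Another choice of $\mu$, used for cylinder coverings in \cite{BL}, gives a better constant when $n$ is large. Rogers and Shephard \cite{RS} proved that
\[
    |\W\cap(b+V^\perp)|\,|\pi_V\W|\leq\binom{n+m}{n}|\W|
\]
for every convex body $\W$, every $n$-plane $V$ and every $b\in V$. Hence the uniform measure on $\W$ of total mass $\binom{n+m}{n}^{-1}|W^*|$ is admissible. By Theorem \ref{thm:measure}, inequality \eqref{eq:general} also holds with the constant $\binom{n+m}{n}^{-1/n}$, and without any symmetry assumption. For fixed $m$ this constant tends to $1$ as $n\to\infty$, whereas $c_{n,m}$ tends to $0$.
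\end{remark}

\begin{thebibliography}{ADN59}

\bibitem[ADN59]{ADN}
S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem[Alm86]{Alm}
F.~Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. \textbf{35} (1986), 451--547.

\bibitem[BL09]{BL}
K.~Bezdek and A.~Litvak, \emph{Covering convex bodies by cylinders and lattice points by flats}, J. Geom. Anal. \textbf{19} (2009), 233--243.

\bibitem[Bre21]{Bre}
S.~Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. \textbf{34} (2021), 595--603.

\bibitem[BE23]{BE}
S.~Brendle and M.~Eichmair, \emph{Proof of the Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew. Math. \textbf{804} (2023), 1--10.

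\bibitem[Cab08]{Cab}
X.~Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 425--457.

\bibitem[CRS16]{CRS}
X.~Cabr\'e, X.~Ros-Oton and J.~Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016), 2971--2998.

\bibitem[Car21]{Car}
T.~Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. \textbf{9} (1921), 154--160.

\bibitem[DYZ24]{DYZ}
W.~Du, Y.~Yi and Z.~Zhao, \emph{Wulff inequality for minimal submanifolds in Euclidean space}, arXiv:2412.19063.

\bibitem[Gri85]{Gri}
P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem[HX26]{HX}
B.-X.~Han and Z.-F.~Xu, \emph{Optimal transport and the ABP method in higher codimension}, arXiv:2608.27248.

\bibitem[Kac43]{Kac}
M.~Kac, \emph{On the average number of real roots of a random algebraic equation}, Bull. Amer. Math. Soc. \textbf{49} (1943), 314--320.

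\bibitem[LYZ00]{LYZ}
E.~Lutwak, D.~Yang and G.~Zhang, \emph{A new ellipsoid associated with convex bodies}, Duke Math. J. \textbf{104} (2000), 375--390.

\bibitem[RS58]{RS}
C.~A.~Rogers and G.~C.~Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem[San26]{San}
M.~Santilli, \emph{The optimal isoperimetric inequality for varifolds}, arXiv:2609.24716.

\bibitem[Tay78]{Tay}
J.~E.~Taylor, \emph{Crystalline variational problems}, Bull. Amer. Math. Soc. \textbf{84} (1978), 568--588.

\bibitem[Tsi26]{Tsi}
R.~Tsiamis, \emph{The sharp isoperimetric inequality for varifolds in codimension two}, arXiv:2609.22447.

\bibitem[Wul01]{Wul}
G.~Wulff, \emph{Zur Frage der Geschwindigkeit des Wachsthums und der Aufl\"osung der Krystallfl\"achen}, Z. Kristallogr. \textbf{34} (1901), 449--530.

\end{thebibliography}

\end{document}
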